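\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{tikz}
\usepackage{float}

\newcommand\bbox{\hfill\quad\rule{4pt}{8pt}\bigbreak}
\def\DD{\hbox{-}}
\def\CC{\hbox{-}\cdots\hbox{-}}
\def\LL{,\ldots,}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\step}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent\ignorespaces}

\title{A short proof of the planarity criterion for strong digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bartell and Seymour showed that every nonplanar strongly-connected digraph contains a directed subdivision of a
strongly-connected orientation of a graph from one of seven families. We give a shorter proof, which also shows that one of the
families can be dropped. The definitions of two others need small corrections, and we supply these.
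\end{abstract}

\section{Introduction}

How does one certify that a strong (that is, strongly-connected) digraph is nonplanar, if the certificate has to be strong as well?
The subdivision of $K_5$ or $K_{3,3}$ given by Kuratowski's theorem need not be strong. Bartell and Seymour~\cite{BS} found
what takes its place, and our aim is a short proof of their theorem, in the following form.

\begin{thm}\label{main}
A strong digraph is nonplanar exactly when it contains a directed subdivision of a strong orientation of a M\"obius chain,
double wheel, clam, whelk, mussel or conch.
\end{thm}

Graphs are finite, and simple except in the proof of \ref{reduce}. A {\em directed subdivision} of a digraph is obtained by
replacing its edges with internally disjoint directed paths in the same directions. Two chords of a cycle {\em cross} if their
four ends are distinct and alternate around the cycle, and are {\em parallel} if they neither cross nor share an end.
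The six families come in three shapes. In each definition below, the graph is required to be 3-connected and nonplanar.
\begin{itemize}
\item A {\em M\"obius chain} has a spanning cycle whose chords form a forest, no two of them being parallel.

\item A {\em bicycle} has two adjacent vertices $u,v$, its {\em centres}, whose deletion leaves a cycle $C$. It is a
{\em double wheel} if $u,v$ have at most one common neighbour. It is a {\em clam} if $V(C)$ can be numbered $c_1\LL c_n$ in order
so that the neighbours of $u$ in $C$ are $c_n,c_1\LL c_j$ and those of $v$ are $c_j\LL c_n,c_1$, where $1<j<n$. It is a
{\em whelk} if instead these neighbours are $c_1\LL c_j$ and $c_j\LL c_n,c_i$ respectively, where $1<i<j\le n$.

\item A {\em fan} on three vertices $p_1,p_2,p_3$ consists of a path of length at least two that joins two of them and avoids the
third (the {\em hub}), and edges from the hub to all interior vertices of the path. It is {\em short} if the path has length two,
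in which case any of $p_1,p_2,p_3$ can serve as its hub, and {\em long} otherwise. A {\em triple fan} is the union of three
fans on $p_1,p_2,p_3$, disjoint apart from these vertices, with at most two of the edges $p_1p_2,p_1p_3,p_2p_3$ added. It is a
{\em mussel} if the three hubs are equal and at most one fan is short, and a {\em conch} if exactly two hubs are equal and no fan
is short.
\end{itemize}

There are two differences from the statement in~\cite{BS}. First, the list there has a seventh family, the ``scallops''. They are
nonplanar, so \ref{main} remains true with them added. Second, the definitions printed there do not allow a mussel to have a short
fan, and allow only two particular edges among $p_1,p_2,p_3$ in a conch. These are evidently slips, since the omitted graphs arise in
the proof of theorem 5.2 of~\cite{BS}; we show in section \ref{sec:examples} that the theorem is false without them.

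Call an edge $e$ of a nonplanar graph $G$ {\em essential} if $G\setminus e$ is planar. Following~\cite{BS}, $G$ is
{\em almost-planar} if it is 3-connected and nonplanar and each of its cycles has an essential edge. As in that paper, \ref{main}
is deduced from a classification of these graphs:

\begin{thm}\label{classify}
The almost-planar graphs are precisely the M\"obius chains, double wheels, clams, whelks, mussels and conches.
\end{thm}

The work lies in a coarser statement:

\begin{thm}\label{shapes}
Every almost-planar graph is a M\"obius chain, a bicycle or a triple fan.
\end{thm}

Let $V_8$ be the graph formed by an 8-cycle and four pairwise crossing chords. Most of the proof in~\cite{BS} concerns graphs with
no subdivision of $V_8$. These are sorted according to whether they contain subdivisions of two further graphs $U_8,W_8$, and are
then treated in three separate case analyses. We replace all three by one argument. An edge outside a subdivision of $K_{3,3}$
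typically lies in a cycle whose essential edge we can locate. Deleting that essential edge gives a planar drawing, and the drawing
restricts the other edges (\ref{nocross}). After that it is enough to count the vertices at which such edges start.

Several ingredients are taken from~\cite{BS}, although we prove everything we use from there. They are the reduction to
almost-planar graphs by counting directed cycles, the division into cases by $V_8$, the fact that subdivisions of $K_{3,3}$ are
spanning, and the ``active pairs'', which we call arrows. The three shapes of \ref{shapes} are modelled on a theorem of
Gubser~\cite{Gubser}, as reformulated and reproved by Ding, Fallon and Marshall~\cite{DFM}. That theorem is about a different
property, also called almost-planarity: for every edge $e$, one of $G\setminus e$, $G/e$ is planar. Our \ref{V8} is close to lemma
3.2 of~\cite{DFM}, but for graphs without $V_8$ that paper relies on a structure theorem of Maharry and Robertson~\cite{MR}.
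We need only the theorems of Kuratowski and Menger, and the following classical result of Hall~\cite{Hall}, also used in~\cite{BS}.

\begin{thm}\label{hall}
Every 3-connected nonplanar graph other than $K_5$ contains a subdivision of $K_{3,3}$.
\end{thm}

Section \ref{sec:reduce} passes from digraphs to graphs. Sections \ref{sec:frames} and \ref{sec:arrows} prove \ref{shapes}, for
graphs with and without a subdivision of $V_8$ respectively, and section \ref{sec:six} deduces \ref{classify} and \ref{main}.

\section{Reduction to almost-planar graphs}\label{sec:reduce}

Step (2) below is the argument of theorem 2.1 of~\cite{BS}.

\begin{thm}\label{reduce}
Every strong nonplanar digraph contains a directed subdivision of a strong orientation of an almost-planar graph.
\end{thm}
\Proof
In this proof we permit loops and multiple edges. Among the strong nonplanar digraphs that have a directed subdivision in the given
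digraph, choose $D$ with fewest edges, and let $G$ be its underlying graph.

\step{1}{$G$ is 3-edge-connected.}
Otherwise, since $D$ is strong, there is a partition $(X,Y)$ of $V(D)$ with just one edge $xy$ from $X$ to $Y$ and just one edge
$y'x'$ from $Y$ to $X$. Add a new edge $xx'$ to $D[X]$, and a new edge $y'y$ to $D[Y]$. The two resulting digraphs are strong and
have fewer edges than $D$. A directed cycle through $xy$ shows that $D$ contains a directed subdivision of each, so both are
planar. Draw them side by side with the new edges on the infinite region. After reflecting one drawing if necessary, we can replace
the new edges by $xy$ and $y'x'$ without crossings, which is impossible. So (1) holds.

\step{2}{Every cycle $C$ of $G$ has an essential edge. In particular, $G$ is simple.}
Write $n(e)>0$ for the number of directed cycles through an edge $e$, and take $e\in E(C)$ minimizing $n(e)$. Suppose that
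$D\setminus e$ is not strong. Then $e$ is the only edge leaving some set $X$. A directed cycle enters $X$ as often as it leaves, so
$n(e)$ is the sum of $n(f)$ over the edges $f$ entering $X$. There are at least two such edges, by (1), and one of them is in $C$,
contrary to the choice of $e$. Hence $D\setminus e$ is strong, and therefore planar. So (2) holds.

\bigskip

It remains to show that $G$ is 3-connected. If not, it is the union of edge-disjoint subgraphs $G_1,G_2$ with at most two common
vertices, each having a vertex not in the other. Let $K$ be a subdivision of $K_5$ or $K_{3,3}$ in $G$. As $K_5$ and $K_{3,3}$ are
3-connected, we may assume that the edges of $K$ in $G_2$, if any, form a path between the two common vertices. By (1), $G_2$ has a
vertex of degree at least three and at most two vertices of smaller degree, so it has a cycle. If we delete an edge of this cycle,
the path can be rerouted within $G_2$. Thus the cycle has no essential edge, contrary to (2). That proves \ref{reduce}.~\bbox

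\section{Subdivisions of $K_{3,3}$ and $V_8$}\label{sec:frames}

A {\em frame} in $G$ is a subgraph $H$ that is a subdivision of $K_{3,3}$. Its vertices of degree three are its {\em nodes}. We
denote the two classes of nodes by $A=\{a_1,a_2,a_3\}$ and $B=\{b_1,b_2,b_3\}$, and the path that replaces the edge $a_ib_j$ by
$P_{ij}$; these paths are the {\em branches}. The {\em claw} of a node is the tree formed by its three branches with their other
ends deleted. Edges of $G$ not in $H$ are {\em extra}; they are of course inessential.

\begin{thm}\label{spanning}
If $H$ is a frame in an almost-planar graph $G$, then $V(H)=V(G)$, and no extra edge has both ends in one branch or in one claw.
\end{thm}
\Proof
Let $Q$ be a path with distinct ends in $H$ and no other vertex or edge in $H$. Its ends cannot lie in one branch or claw $T$. For
then $T\cup Q$ would have a cycle, and deleting any edge of that cycle would leave $T\cup Q$ connected and so preserve a $K_{3,3}$
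minor. This gives the second assertion.

Suppose that $v\in V(G)\setminus V(H)$. There are three paths from $v$ to $H$, disjoint except for $v$, that meet $H$ only in their
ends $x_1,x_2,x_3$. No two of these ends lie in one branch or claw. Each node in $A$ shares a branch with each node in $B$, so we may
assume that no $x_i$ is in $B$, and then that $x_i$ is in the claw of $a_i$ for each $i$. At least six branches have none of
$x_1,x_2,x_3$ in their interior, and as there are only six nodes, their union contains a cycle. But if $P_{ij}$ is such a branch,
then using $v$ and its three paths in place of $b_j$ gives a $K_{3,3}$ minor that needs no edge of $P_{ij}$. So this cycle has no
essential edge, a contradiction. That proves \ref{spanning}.~\bbox

Since $K_{3,3}$ is cubic, a graph with a $K_{3,3}$ minor has a frame. Thus, by \ref{spanning}, deleting a vertex from an
almost-planar graph leaves no $K_{3,3}$ minor.

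\begin{thm}\label{V8}
An almost-planar graph $G$ that contains a subdivision of $V_8$ is a M\"obius chain.
\end{thm}
\Proof
The subdivision consists of a cycle $C$, passing through $p_1\LL p_8$ in order, and four paths ({\em rungs}) joining $p_i$ to
$p_{i+4}$. The union of $C$ with any three rungs is a frame. So by \ref{spanning} the rungs are edges and $C$ is spanning. Every
chord of $C$ is extra for one of these frames, and so the chords form a forest. We must show that no two are parallel.

\step{1}{If four chords of $C$ pairwise cross, then no chord is parallel to any of them.}
We may take the four chords to be the rungs. Suppose that a chord $xy$ has both ends in the interior of the arc of $C$ from $p_1$
through $p_3$ to $p_5$. Let $L$ and $R$ be its subarcs from $p_1$ to $p_3$ and from $p_3$ to $p_5$. Each is a branch of one of our
four frames, so by \ref{spanning}, $xy$ joins the interior of $L$ to the interior of $R$. Delete $p_3$, and contract these two
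interiors onto $p_2$ and $p_4$. We obtain a cycle through $p_1,p_2,p_4,p_5,p_6,p_8$ with three pairwise crossing chords. Thus
$G\setminus p_3$ has a $K_{3,3}$ minor, a contradiction. So (1) holds.

\bigskip

Suppose that two chords are parallel. By (1), neither is parallel to a rung, and neither crosses three rungs. So each of them shares
an end with two rungs and crosses the other two, and therefore has the form $p_ip_{i+3}$ (subscripts modulo 8). Being parallel, they
are $p_1p_4$ and $p_5p_8$, up to symmetry. But then $p_1\DD p_4\DD p_8\DD p_5\DD p_1$ is a cycle of chords, a contradiction. That
proves \ref{V8}.~\bbox

\section{Excluding $V_8$}\label{sec:arrows}

Throughout this section $G$ is almost-planar and contains no subdivision of $V_8$. Let $H$ be any frame in $G$. Then
{\em every extra edge is incident with a node}: otherwise, by \ref{spanning}, it would join the interiors of two disjoint branches,
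and adding it to $H$ would give a subdivision of $V_8$. An extra edge between two nodes is a {\em diagonal}. Its ends are both in
$A$ or both in $B$, by \ref{spanning}. There are at most two diagonals in $A$ and two in $B$, since extra edges form no cycle.

If $a_ix$ is an extra edge and $x$ is a non-node in the claw of $b_j$, we say there is an {\em arrow} $a_i\to b_j$ {\em via} $x$,
with {\em tail} $a_i$ and {\em head} $b_j$. The same arrow may be via several vertices. Arrows $b_j\to a_i$ are defined in the same
way, and everything below holds with $A,B$ exchanged. Every non-node $x$ has degree two in $H$, so some arrow is via $x$.

If $a_i\to b_j$ via $x$, then $x\notin V(P_{ij})$, and replacing $P_{ij}$ by the edge $a_ix$ gives a new frame, with $x$ as a node in
place of $b_j$. We call this {\em sliding} $b_j$ to $x$. The next statement is a slight extension of steps (1), (2), (4) and (5) in
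the proof of theorem 4.2 of~\cite{BS}.

\begin{thm}\label{arrows}
For every frame in $G$:
\begin{itemize}
\item[(a)] if an arrow joins $a_i$ and $b_j$, then $P_{ij}$ is a single edge, and is inessential;
\item[(b)] no two arrows have the same head;
\item[(c)] every extra edge is incident with a node that is not a head. In particular, no tail is a head.
\end{itemize}
\end{thm}
\Proof
The frame obtained by sliding avoids the edges and interior of $P_{ij}$, and it is spanning; this gives (a).

For (b), suppose that $a_1\to b_1$ and $a_2\to b_1$. By (a), $P_{11}$ and $P_{21}$ are edges, so each of $a_1,a_2,a_3$ has a
neighbour in the interior of $P_{31}$. Then $G\setminus b_1$ has a $K_{3,3}$ minor, which is impossible.

For (c), suppose that the nodes incident with an extra edge $f$ are all heads, say in $B$. Slide each of them. (Sliding $b_j$ alters
only the branches at $b_j$, so two such slides do not interfere.) Each node moves within its own claw, and so does not move to the
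other end of $f$, by \ref{spanning}. In the resulting frame $f$ is extra and is incident with no node, a contradiction. That proves
\ref{arrows}.~\bbox

Note that after sliding $b_j$ to $x$ we have $a_i\to x$ via $b_j$, so $a_i$ is still a tail. Let $C_{ij}$ be the cycle formed by the
four branches that contain neither $a_i$ nor $b_j$. The following is our main tool.

\begin{thm}\label{nocross}
If an arrow joins $a_i$ and $b_j$, then no two chords of $C_{ij}$ cross.
\end{thm}
\Proof
We may assume that $a_1\to b_1$ via $x\in V(P_{21})$. The inessential edges $a_1x$ and $a_1b_1$ form a cycle with the subpath of
$P_{21}$ between $x$ and $b_1$, so this subpath has an essential edge $e$. Draw $G\setminus e$ in the plane (see Figure
\ref{fig:wheel}). The vertices not in $C_{11}$ induce a connected subgraph of $G\setminus e$, because $a_1$ is adjacent to both $x$
and $b_1$. So they all lie on one side of $C_{11}$, say inside, and they include neighbours of each of $a_2,b_2,a_3,b_3$. A chord
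drawn inside $C_{11}$ would therefore have both ends in one branch, contrary to \ref{spanning}. Hence all chords are drawn outside,
and no two cross. That proves \ref{nocross}.~\bbox

\begin{figure}[H]
\centering
\begin{tikzpicture}[dot/.style={inner sep=1.5pt,fill=black,circle,draw}]
\node[dot,label=left:$a_2$] (a2) at (-2.6,0){};
\node[dot,label=right:$a_3$] (a3) at (2.6,0){};
\node[dot,label=above:$b_2$] (b2) at (0,1.6){};
\node[dot,label=below:$b_3$] (b3) at (0,-1.6){};
\node[dot,label=below right:$a_1$] (a1) at (0,0){};
\node[dot,label=below:$x$] (x) at (-1.2,0){};
\node[dot,label=below:$b_1$] (b1) at (1.2,0){};
\foreach \from/\to in {a2/b2,b2/a3,a3/b3,b3/a2,a2/x,x/a1,a1/b1,b1/a3,a1/b2,a1/b3}
\draw (\from) -- (\to);
\draw[dashed] (x) to [bend left=45] (b1);
\node at (.45,.7) {$e$};
\end{tikzpicture}
\caption{The proof of \ref{nocross}. The outer cycle is $C_{11}$.}\label{fig:wheel}
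\end{figure}

Together with \ref{V8}, the next result gives \ref{shapes}.

\begin{thm}\label{noV8}
An almost-planar graph $G$ with no subdivision of $V_8$ is a M\"obius chain, a bicycle or a triple fan.
\end{thm}
\Proof
Since $K_5$ is a bicycle, we may assume by \ref{hall} that $G$ has a frame. We begin with one sufficient condition for each
outcome; they apply to any frame.

\step{1}{If every extra edge has an end in $A$, then $G$ is a triple fan.}
All tails are in $A$. If the claw of $b_j$ has more than one vertex, then by \ref{arrows}(b) a single arrow $a_i\to b_j$ is via all
its non-nodes, and by \ref{arrows}(a) $P_{ij}$ is an edge. So the edges with an end in this claw form a fan on $A$ with hub $a_i$. If
the claw has only one vertex, they form a short fan. The remaining edges are diagonals in $A$, and there are at most two. So (1) holds.

\step{2}{If every extra edge is incident with $a_i$ or $b_j$, and no arrow joins $a_i$ and $b_j$, then $G$ is a bicycle.}
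An extra edge at a non-node in the claw of $a_i$ would have to end at $b_j$, by \ref{spanning}, giving $b_j\to a_i$. So there is no
such non-node, and likewise there is none in the claw of $b_j$. Hence $a_i,b_j$ are adjacent and
$G\setminus\{a_i,b_j\}=C_{ij}$. So (2) holds.

\step{3}{If three nodes are tails, then $G$ is a M\"obius chain.}
By \ref{arrows}(b) and (c) there are exactly three arrows and they are disjoint, so we may assume that they join $a_i$ and $b_i$ for
$i=1,2,3$. By \ref{arrows}(a), the six branches $P_{ij}$ with $i\ne j$ form a spanning cycle $C$, passing through
$a_1,b_2,a_3,b_1,a_2,b_3$ in order, and its chords are inessential and so form a forest. A chord is an edge $a_ib_i$, a diagonal, or
an edge giving one of the three arrows. In each case it has one end in each of two opposite branches $P_{ij},P_{ji}$ of $C$.

Two chords that join different pairs of opposite branches cross or share an end. So if two chords are parallel, we may assume that
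both join $P_{12}$ to $P_{21}$. Direct $C$ and $C_{33}$ so that they agree on $P_{12}$. They then traverse $P_{21}$ in opposite
directions, so the two edges are crossing chords of $C_{33}$, contrary to \ref{nocross}. So (3) holds.

\bigskip

From now on we may assume that none of (1), (2), (3) applies to any frame, with any labelling of its nodes.

\step{4}{Some frame has a tail in $A$ and a tail in $B$.}
Suppose not, and take a frame with no tail in $B$. By (1) there is a diagonal in $B$, say $b_2b_3$. No end of a diagonal in $B$ is a
head, since sliding it would make the other end a tail while keeping a tail in $A$. If there is no arrow, every extra edge is a
diagonal; the diagonals in $A$ have a common end, as do those in $B$, and (2) applies. So we may assume that $a_1\to b_1$. Then this is
the only arrow, by \ref{arrows}(b), and $b_2b_3$ is the only diagonal in $B$. By \ref{nocross}, $a_2a_3$ is not an edge. Thus (2)
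applies to $a_1,b_2$, a contradiction. So (4) holds.

\bigskip

Let $H$ be a frame as in (4). By \ref{arrows}(c) we may assume that $a_1\to b_1$ and $b_2\to a_2$. By (3) the only tails are
$a_1$ and $b_2$, and no arrow joins them. By (2) some extra edge is incident with neither, so it is one of the diagonals
$a_2a_3,b_1b_3$, and by symmetry we may assume it is $a_2a_3$. Then $a_3$ is not a head, by \ref{arrows}(c), so $b_2\to a_2$ is the
only arrow with tail $b_2$.

Let $a_1x$ and $b_2y$ be any extra edges such that $x,y$ are non-nodes. Thus $y$ is in $P_{21}$ or $P_{23}$. In the second case $b_2y$
and $a_2a_3$ would be crossing chords of $C_{11}$; so $y$ is in $P_{21}$, by \ref{nocross}. Slide $a_2$ to $y$. In the new frame $H'$
we have $a_3\to b_3$ via $a_2$, and $b_2$ is still a tail. By (3), $a_1$ is not a tail for $H'$, so $x$ has become a node; that is,
$x=y$.

Since $x$ and $y$ were arbitrary, $H$ has only one non-node $y$. The spanning path
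$$b_1\DD a_1\DD y\DD b_2\DD a_2\DD a_3\DD b_3$$
has no essential edge: three of its edges are extra for $H$, and \ref{arrows}(a), applied to $H$ and $H'$, covers the other three. So
$H$ has no further extra edge, as it would complete a cycle of inessential edges. Hence $G$ is the union of this path and the cycle
$$a_1\DD b_2\DD a_3\DD b_1\DD y\DD a_2\DD b_3\DD a_1.$$
Each edge of the path joins vertices at distance three on this 7-cycle, so no two are parallel, and $G$ is a M\"obius chain. That
proves \ref{noV8}.~\bbox

\section{Bicycles and triple fans}\label{sec:six}

It remains to match the three shapes with the six families.

\begin{thm}\label{fans}
Every triple fan is a M\"obius chain, a mussel or a conch.
\end{thm}
\Proof
If two long fans have the same hub, the graph is a mussel or a conch. Otherwise we can choose the hubs of the short fans so that all
three hubs are different. The three paths then form a spanning cycle. Each chord joins two hubs, or joins a hub to the interior of the
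opposite path. So no two chords are parallel, and they form a forest. That proves \ref{fans}.~\bbox

\begin{thm}\label{bicycles}
Every almost-planar bicycle $G$ is a double wheel, a whelk or a clam.
\end{thm}
\Proof
Let $u,v$ be the centres and $C=G\setminus\{u,v\}$. Every vertex of $C$ is adjacent to $u$ or $v$, and we may assume that two
vertices $x,y$ are adjacent to both. The cycle $u\DD x\DD v\DD y\DD u$ has an essential edge, say $vx$. In a drawing of
$G\setminus vx$, the adjacent vertices $u,v$ lie on the same side of $C$. So, reading the path $C\setminus y$ from a suitable end, no
neighbour of $v$ other than $x$ comes strictly before a neighbour of $u$.

If $x,y$ are the only common neighbours of $u,v$, we can therefore number $C$ so that the neighbours of $u$ in $C$ are $c_1\LL c_j$
and those of $v$ are $c_j\LL c_n,c_i$, where $c_j=y$, $c_i=x$ and $i<j$. Here $i>1$, since $G$ is nonplanar, and so $G$ is a whelk.

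Now let $z$ be a third common neighbour, so that $x,y,z$ divide $C$ into three arcs. By the ordering above, the two arcs with end $x$
have no neighbour of $v$ in their interiors, and the third has no neighbour of $u$ in its interior. The cycle
$u\DD y\DD v\DD z\DD u$ also has an essential edge, say incident with $y$, and we may apply the same reasoning to that edge. It shows
that one of the arcs with end $x$ has no neighbour of $u$ in its interior: the arc from $x$ to $y$ if the edge is $uy$, and the arc
from $x$ to $z$ if it is $vy$. That arc is thus a single edge, and $G$ is a clam. That proves \ref{bicycles}.~\bbox

\noindent{\bf Proof of \ref{main}.}\ \
By \ref{shapes}, \ref{fans} and \ref{bicycles}, every almost-planar graph belongs to one of the six families. So by \ref{reduce},
every strong nonplanar digraph contains a subdigraph of the stated kind. The converse holds because the graphs in the six families
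are nonplanar.~\bbox

\noindent{\bf Proof of \ref{classify}.}\ \
It is left to check that in each family the inessential edges form a forest.

In a M\"obius chain with spanning cycle $c_1\CC c_n\DD c_1$, every edge of this cycle is essential. To see this for $c_nc_1$, view each
chord $c_lc_r$ with $l<r$ as an interval $[l,r]$. These intervals pairwise intersect, so they all contain some integer $m$; and none
lies in the interior of another. Draw $c_1\CC c_m$ and $c_m\CC c_n$ from left to right on two horizontal lines, using two copies of
$c_m$, and draw each chord straight from $c_l$ on the first line to $c_r$ on the second. There are no crossings, and the copies of
$c_m$ can be identified through the infinite region.

In a bicycle, $uv$ and the edges of $C$ are essential. So is $vc_i$ in a whelk, and so are $vc_1$ and $uc_n$ in a clam. For double
wheels, whelks and clams, the other edges form a forest.

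In a triple fan, the edges of the three paths are essential. Indeed, draw one fan inside a triangle $p_1p_2p_3$ and one outside it.
When an edge of its path is deleted, the third fan falls into two parts, each of which can be drawn along a side of the triangle.
Again the other edges form a forest.~\bbox

\section{Remarks on the list}\label{sec:examples}

We finish by justifying our changes to the list of~\cite{BS}; nothing above depends on this section. Consider the following two triple
fans. Both have two fans with hub $p_3$ and paths of length three.
\begin{itemize}
\item In the mussel $G_1$, the third fan is short, with interior vertex $w$, and the edge $p_1p_2$ is added.
\item In the conch $G_2$, the third fan has hub $p_1$ and a path of length three, and the edge $p_2p_3$ is added. This is the edge
that the definition of a conch in~\cite{BS} leaves out.
\end{itemize}
For each long fan, with hub $h$ and path $p_2\DD t\DD s\DD q$ say, direct the edges as $p_2t,th,hs,st,sq$ (each from its first
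vertex to its second). Direct the short fan as $p_2w,wp_1,wp_3$, and direct the added edge towards $p_2$. Both digraphs are strong.
Their inessential edges are the edges $th$ and $hs$ and the added edge, and each of these is the only edge leaving, or the only edge
entering, some vertex. So neither digraph has a strong nonplanar proper subdigraph. As they have no vertex of degree two, any list
of nonplanar graphs for which \ref{main} holds must contain $G_1$ and $G_2$.

Neither graph is in the list as printed. They are not M\"obius chains, since only one essential edge is incident with $p_3$. They are
not bicycles: $p_3$ has degree at least five and so would be a centre, and would then be adjacent to every vertex of degree four, yet
it is not adjacent to $p_1$. They are not scallops, since scallops have a $K_4$ subgraph. Finally, $p_1,p_2,p_3$ are their only
vertices of degree more than three, so each is a triple fan in only one way, and the printed definitions of mussel and conch exclude
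them. Thus both definitions have to be widened.

\end{document}
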